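\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{How early is the outcome of real time PCR decided?\\
\large A short proof of a theorem of Chigansky, Jagers and Klebaner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Michaelis--Menten branching model of PCR, a few initial molecules
need about $\log_b K$ cycles to reach a detectable density, where $K$ is the
large Michaelis--Menten constant and $b$ the initial growth factor.
Chigansky, Jagers and Klebaner proved that the density at that time
converges in law to $H(W)$, a deterministic function of a Galton--Watson
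martingale limit. For how long must the reaction be compared with a
Galton--Watson process in order to see this?

Earlier proofs keep up the comparison for a number of cycles of order
$\log K$. We show that a fixed number is enough. By a one-line variance
recursion, all the noise arriving after cycle $m$ has a mean square effect
of order $b^{-m}$, uniformly in $K$. The theorem follows by letting first
$K$ and then $m$ tend to infinity. The proof needs no coupling, stopping
time or intermediate time scale, and no differentiability of $H$.
\end{abstract}

\section{Introduction}

During one cycle of the polymerase chain reaction, each of the $k$ DNA
molecules present either is copied or is not. The model of
\cite{JK}, built on the enzyme kinetics of \cite{SM}, gives copying the
probability
\[
p(k)=\frac{vK}{K+k},
\]
with an initial efficiency $v\in(0,1]$ and a large constant $K$. Small
numbers of molecules thus grow by a factor close to $b=1+v$ per cycle.
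The main theorem of Chigansky, Jagers and Klebaner \cite{CJK18} identifies
the limit law of the density after $\log_bK$ cycles. It makes rigorous, for
this model, the picture of a branching start followed by deterministic
growth, which goes back to \cite{Kendall,Whittle}. For continuous time
counterparts see \cite{BHKK,BCK16}.

The proof in \cite{CJK18} passes from the branching to the deterministic
approximation at cycle $c\log_bK$. It bounds the noise added to the density
in each cycle by a multiple of $K^{-1/2}$, and this forces $c>1/2$. To get
that far, the reaction is enclosed between two coupled Galton--Watson
processes up to a stopping time, which is then controlled by Doob's
inequality and second moments. The generalisation in \cite{CJK19} and the
recent multitype version \cite{CKMS} follow the same plan. A different
proof, in \cite{BCK24}, compares the density throughout with a coupled
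Galton--Watson process transformed by the limit function $H$. It requires
two derivatives of $H$, a moment recursion for the difference of the
coupled processes and estimates of four error terms. In return it gives the
rate $O_\P(K^{-1/2}\log K)$, which we do not attempt to recover.

Here we use the fact that the noise in a cycle has variance at most
proportional to the number of molecules present. With this bound, the
deterministic approximation can begin at a cycle $m$ that \emph{does not
depend on $K$}. Up to such a cycle the reaction has finitely many possible
paths, and its convergence to a Galton--Watson process is immediate. The
comparison over a growing time interval, which is the hard part of the
proofs above, is no longer needed.

The ingredients have precedents. The monotonicity argument for the
existence of $H$, and the propagation of errors by the Lipschitz constant
$b$, are from \cite{CJK18}. A size-dependent noise bound is applied to the
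slower types in \cite{CKMS}. The closest in spirit is the treatment of
diffusions in \cite{BCHK}, which uses a mean square estimate and convergence
at fixed times, although still with a coupling and an intermediate time of
logarithmic order. Taking two successive limits is a standard device,
cf.\ \cite[Theorem~3.2]{B}. Our contribution is the uniform estimate
\eqref{key} below and the observation that it suffices.

\section{Mathematical setup}

Fix $v\in(0,1]$ and a positive integer $z$, and put $b=1+v$. The molecule
numbers start from $Z_0=z$ and evolve by
\begin{equation}\label{Z}
Z_{n}=Z_{n-1}+\sum_{j=1}^{Z_{n-1}}\xi_{n,j}.
\end{equation}
Given the history $\F_{n-1}$ of the first $n-1$ cycles, the $\xi_{n,j}$ are
independent Bernoulli variables with success probability $p(Z_{n-1})\le v$.
In particular $Z_n\le 2^nz$. By the formulas for the binomial mean and
variance, the density $X_n=Z_n/K$ satisfies
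\begin{equation}\label{moments}
\E(X_{n+1}\mid\F_n)=f(X_n),\qquad
\Var(X_{n+1}\mid\F_n)\le \frac{vX_n}{K},
\end{equation}
where
\[
f(x)=x+\frac{vx}{1+x},\qquad x\ge0 .
\]
We write $f_n$ for the $n$-fold composition of $f$, with $f_0(x)=x$. As $f$
is a bijection of $[0,\infty)$, this also makes sense for negative $n$.

Two objects enter the limit. The first comes from the Galton--Watson
process
\begin{equation}\label{Y}
Y_n=Y_{n-1}+\sum_{j=1}^{Y_{n-1}}\eta_{n,j},\qquad Y_0=z,
\end{equation}
whose $\eta_{n,j}$ are independent Bernoulli variables with mean $v$.
The sequence $b^{-n}Y_n$ is a nonnegative martingale, so
\begin{equation}\label{W}
W=\lim_{n\to\infty}b^{-n}Y_n
\end{equation}
exists and is finite almost surely. This is the variable called $W(Z_0)$ in
\cite{CJK18}. The second object is the function
\begin{equation}\label{H}
H(x)=\lim_{n\to\infty}H_n(x),\qquad H_n(x)=f_n(x/b^n),
\end{equation}
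constructed in Section~\ref{exist}. The result to be proved is Theorem~2 of
\cite{CJK18}.

\begin{theorem}\label{main}
For every $v\in(0,1]$ and every initial number $z$,
\[
X_{\log_bK}\xrightarrow{\ D\ }H(W)
\]
as $K\to\infty$ through values for which $\log_bK$ is an integer.
\end{theorem}

\begin{remark}
The complete proof consists of Sections~\ref{exist} and~\ref{proofmain}.
The case $v=1$, in which $W=z$, needs no separate treatment.
\end{remark}

The same argument covers arbitrary $K$ and neighbouring cycles. It also
gives convergence in probability, the form used in \cite{BCK24,CKMS}. To
state this one needs $Z$ and $Y$ on a common probability space. As in
\cite{CJK18}, take independent variables $U_{n,j}$, uniform on $[0,1]$, and
set
\begin{equation}\label{U}
\xi_{n,j}=\mathbf 1\{U_{n,j}\le p(Z_{n-1})\},\qquad
\eta_{n,j}=\mathbf 1\{U_{n,j}\le v\}.
\end{equation}

\begin{theorem}\label{strong}
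Let $N=\lfloor\log_bK\rfloor$. Under \eqref{U}, for each fixed
$n\in\mathbb Z$,
\[
X_{N+n}-H\big(Wb^{N+n}/K\big)\xrightarrow{\ L^2\ }0
\]
as $K\to\infty$ through all positive reals.
\end{theorem}

From this we recover Corollary~1 of \cite{CJK18}. By convention, $X_k=0$
for $k<0$.

\begin{corollary}\label{cor}
If $K=b^N$ and $N\to\infty$ through the integers, then
\[
(X_{N+n})_{n\in\mathbb Z}\xrightarrow{\ D\ }
\big(f_n(H(W))\big)_{n\in\mathbb Z}
\]
in $\mathbb R^{\mathbb Z}$ with the product topology.
\end{corollary}

\section{The limit function $H$}

\subsection{Existence and continuity}\label{exist}

We have $f(0)=0$ and $f'(x)=1+v/(1+x)^2\in[1,b]$. So $f$ is increasing, and
\begin{equation}\label{lip}
0\le f(x)\le bx,\qquad |f(x)-f(y)|\le b|x-y|.
\end{equation}
The first bound gives
\[
0\le H_{n+1}(x)=f_n\big(f(x/b^{n+1})\big)\le f_n(x/b^n)=H_n(x),
\]
so the limit \eqref{H} exists for each $x\ge0$. By the second bound every
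$H_n$ is $1$-Lipschitz, and hence so is $H$. Theorem~\ref{main} uses nothing
more about $H$.

\subsection{The functional equation and monotonicity}

Letting $n\to\infty$ in $H_{n+1}(bx)=f(H_n(x))$ gives $H(bx)=f(H(x))$, and
therefore
\begin{equation}\label{schroder}
H(b^nx)=f_n(H(x)),\qquad n\in\mathbb Z.
\end{equation}
Since $by-f(y)=vy^2/(1+y)\le vy^2$, the choice $y=x/b^{n+1}$ and \eqref{lip}
yield $H_n(x)-H_{n+1}(x)\le vx^2b^{-n-2}$. By summation,
\begin{equation}\label{rate}
0\le H_n(x)-H(x)\le x^2b^{-n-1}.
\end{equation}
For $n=0$ this shows that $H(1)>0$, so the limit in Theorem~\ref{main} is
not trivial. In fact $H$ is unbounded, by \eqref{schroder} and
$f_n(y)\ge y+nvy/(1+y)$ for $n\ge0$. It is also nondecreasing and concave,
since $f$, and hence each $H_n$, has these properties. A nondecreasing
concave function that is constant on an interval is bounded. Thus $H$ is a
strictly increasing bijection of $[0,\infty)$.

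\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\emph{After cycle $m$.} Fix $m\ge0$. For $n\ge m$ let $x_n=f_{n-m}(X_m)$ be
the noiseless continuation from $X_m$, and let $d_n=\E(X_n-x_n)^2$. By
\eqref{moments} and \eqref{lip}, $\E X_n\le zb^n/K$. Since $x_{n+1}=f(x_n)$
is $\F_n$-measurable, conditioning on $\F_n$ splits the mean square error
into squared bias and variance:
\[
d_{n+1}=\E\big(f(X_n)-f(x_n)\big)^2+\E\Var(X_{n+1}\mid\F_n)
\le b^2d_n+\frac{vzb^n}{K^2}.
\]
Divide by $b^{2n+2}$ and sum, using $d_m=0$ and
$v\sum_{j\ge m}b^{-j-2}=b^{-m-1}$. This gives
\begin{equation}\label{key}
\E\big(X_n-f_{n-m}(X_m)\big)^2\le
\Big(\frac{b^n}{K}\Big)^2\frac{z}{b^{m+1}}
\qquad\text{for all } K>0,\ n\ge m\ge0.
\end{equation}
Now let $K=b^N$ with $N\ge m$, so that $f_{N-m}(X_m)=H_{N-m}(Z_m/b^m)$. For
a bounded $1$-Lipschitz function $\varphi$, \eqref{key} with $n=N$ implies
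\begin{equation}\label{late}
\big|\E\varphi(X_N)-\E\varphi\big(H_{N-m}(Z_m/b^m)\big)\big|
\le\sqrt{z/b^{m+1}}.
\end{equation}

\emph{Up to cycle $m$.} Keep $m$ fixed and let $N\to\infty$. Then
$p(k)\to v$ for each $k$, so every transition probability of $Z$ tends to
that of $Y$. There are only finitely many paths of length $m$ from $z$, and
hence $\P(Z_m=k)\to\P(Y_m=k)$. Passing to the limit in a finite sum, we get
\begin{equation}\label{early}
\E\varphi\big(H_{N-m}(Z_m/b^m)\big)
=\sum_{k=z}^{2^mz}\varphi\big(H_{N-m}(k/b^m)\big)\P(Z_m=k)
\longrightarrow\E\varphi\big(H(Y_m/b^m)\big).
\end{equation}

\emph{Conclusion.} By \eqref{late} and \eqref{early}, for every $m$,
\[
\limsup_{N\to\infty}\big|\E\varphi(X_N)-\E\varphi(H(W))\big|
\le\sqrt{z/b^{m+1}}
+\big|\E\varphi\big(H(Y_m/b^m)\big)-\E\varphi(H(W))\big|.
\]
As $m\to\infty$ the right side tends to zero by \eqref{W}, because
$\varphi\circ H$ is bounded and continuous. So
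$\E\varphi(X_N)\to\E\varphi(H(W))$ for all bounded Lipschitz $\varphi$,
which is equivalent to convergence in distribution
\cite[Theorem~11.3.3]{D}. \qed

\subsection{Proof of Theorem \ref{strong}}

Put $\ell=N+n$ and $a=b^\ell/K$, so that $a\le b^n$. Fix $m$, write
$M=2^mz$, and take $K$ so large that $\ell\ge m$. Then
$f_{\ell-m}(X_m)=H_{\ell-m}(aZ_m/b^m)$. By \eqref{key}, \eqref{rate} and the
Lipschitz property of $H$,
\[
\|X_\ell-H(aW)\|_2\le a\sqrt{z/b^{m+1}}
+\frac{(aM)^2}{b^{\ell-m+1}}
+a\|Z_m-Y_m\|_2+a\|b^{-m}Y_m-W\|_2 .
\]
The second term vanishes as $K\to\infty$, and so does the third. Indeed,
$Z_m$ and $Y_m$ are at most $M$, and they are equal unless one of the $mM$
variables $U_{i,j}$ with $i\le m$, $j\le M$ falls in $(p(M),v]$, an interval
whose length tends to zero.

For the last term, the martingale increments $b^{-j-1}Y_{j+1}-b^{-j}Y_j$ are
orthogonal, with variances $zv(1-v)b^{-j-2}$. So \eqref{W} holds in $L^2$,
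and $\|b^{-m}Y_m-W\|_2^2=z(1-v)/b^{m+1}$. Altogether,
\[
\limsup_{K\to\infty}\|X_\ell-H(aW)\|_2\le 2b^n\sqrt{z/b^{m+1}},
\]
and $m$ is arbitrary. \qed

\subsection{Proof of Corollary \ref{cor}}

Realise the processes by \eqref{U}. For $K=b^N$, Theorem~\ref{strong} and
\eqref{schroder} give $X_{N+n}\to H(b^nW)=f_n(H(W))$ in probability, for
each $n\in\mathbb Z$. The sequences therefore converge in probability, and
so in distribution, for the metric
$\sum_n2^{-|n|}\min(1,|s_n-t_n|)$, which generates the product topology.
\qed

\section{The relation to observations}

Because $H$ has a continuous inverse, Theorem~\ref{main} says that the
density at cycle $\log_bK$ amounts, in the limit, to an observation of $W$.
This leads to the dichotomy found in \cite{CJK18}. For $v=1$ one reads off
$z$ itself, whereas for $v<1$ one sees a random variable with mean $z$ and
variance $z(1-v)/(1+v)$.

The estimate \eqref{key} tells when this uncertainty arises, and it holds
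for finite $K$. At any cycle $n$ with $m\le n\le\log_bK$, the state after
$m$ cycles predicts the density with root mean square error at most
$\sqrt{z/b^{m+1}}$. For one initial molecule and $v=0.9$, the first $14$
cycles bring this error below $0.01$. That is so whether $K=10^6$, when
$\log_bK$ is about $22$, or $K=10^{15}$, when it is about $54$.

\end{document}
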